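# An elementary proof that the homotopy and cohomology interleaving distances agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuribayashi, Naito, Wakatsuki and Yamaguchi proved that, for persistence cochain complexes over a field, three homotopy-invariant interleaving distances all equal the interleaving distance of cohomology. We give a short, self-contained proof of the full theorem. By inserting projections into the structure maps, we replace any persistence complex by a weakly equivalent one whose differential vanishes on a prescribed grid $\varepsilon\mathbb Z$. The replacement is strictly $\varepsilon$-interleaved with its own cohomology, and the theorem follows. The proof uses no resolutions, no model structure and no composition theorem for homotopy interleavings.

## 1. Introduction

### Definitions and statement

Let $\mathbb K$ be a field and $\mathsf{Ch}$ the category of cochain complexes of $\mathbb K$-vector spaces, with differentials written $\partial$. No boundedness or finiteness is assumed.

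For a functor $F$ on the poset $(\mathbb R,\le)$, write $F_{t,s}\colon F(s)\to F(t)$ for its structure maps. For $\delta\ge0$ put $F^\delta(t)=F(t+\delta)$, and let $\eta_\delta\colon F\to F^\delta$ be given by the structure maps. A *$\delta$-interleaving* of $F$ and $G$ [2, 3] is a pair of morphisms
$$\varphi\colon F\to G^\delta,\qquad \psi\colon G\to F^\delta,\qquad\text{with}\qquad \psi^\delta\varphi=\eta_{2\delta},\quad \varphi^\delta\psi=\eta_{2\delta}.$$
We write $F\sim_\delta G$ if one exists, and set $d_{\rm I}(F,G)=\inf\{\delta: F\sim_\delta G\}$, with $\inf\emptyset=\infty$. Composing the morphisms shows that $F\sim_\delta G\sim_{\delta'}G'$ implies $F\sim_{\delta+\delta'}G'$. Since $(\eta_{\delta'},\eta_{\delta'})$ interleaves $G$ with itself, $F\sim_\delta G$ holds for every $\delta>d_{\rm I}(F,G)$.

A *persistence complex* is a functor $X\colon(\mathbb R,\le)\to\mathsf{Ch}$. Its cohomology $HX$ is regarded as a persistence complex with zero differential. A *weak equivalence* is a natural transformation that is a quasi-isomorphism at each $t$. We write $X\simeq X'$ if a zigzag of weak equivalences joins $X$ and $X'$; in that case $HX\cong HX'$. Let $\operatorname{Ho}(\mathsf{Ch})$ and $\operatorname{Ho}(\mathsf{Ch}^{\mathbb R})$ be the localizations at the quasi-isomorphisms and the weak equivalences. The shifts and the maps $\eta_\delta$ descend to $\operatorname{Ho}(\mathsf{Ch}^{\mathbb R})$, so interleavings make sense there too.

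The four distances are as follows.

- $d_{\rm HI}(X,Y)$ is the infimum of the $\delta$ such that $X'\sim_\delta Y'$ for some $X'\simeq X$ and $Y'\simeq Y$.
- $d_{\rm IHC}(X,Y)$ is the infimum of the $\delta$ such that $X$ and $Y$ are $\delta$-interleaved in $\operatorname{Ho}(\mathsf{Ch}^{\mathbb R})$.
- $d_{\rm HC}(X,Y)$ is the infimum of the $\delta$ such that $X$ and $Y$ are $\delta$-interleaved in $\operatorname{Ho}(\mathsf{Ch})^{\mathbb R}$.
- $d_{\rm CohI}(X,Y)=\sup_{k\in\mathbb Z}d_{\rm I}(H^kX,H^kY)$.

**Theorem** ([8, Theorem 3.3]). *For all persistence complexes $X$ and $Y$,*
$$d_{\rm CohI}(X,Y)=d_{\rm HC}(X,Y)=d_{\rm IHC}(X,Y)=d_{\rm HI}(X,Y).$$

### Previous work

Blumberg and Lesnick [1] introduced $d_{\rm HI}$ and $d_{\rm HC}$ for persistent spaces. Lanari and Scoccola [9] proved that $d_{\rm HC}\le d_{\rm IHC}\le d_{\rm HI}\le 2d_{\rm HC}$ for diagrams in any cofibrantly generated model category, and that $d_{\rm HC}\ne d_{\rm HI}$ for spaces.

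The Theorem is due to Kuribayashi, Naito, Wakatsuki and Yamaguchi [8]. Theirs is the only proof I know of; the later papers [6, 7] quote the result from it. That proof has two substantial ingredients.

1. **Formality over $\mathbb Z$.** Every $\mathbb Z$-indexed persistence complex is weakly equivalent to its cohomology [8, Lemma 3.9]. This is proved with a free resolution over $\mathbb K[t]$, using the theorem that graded submodules of free graded $\mathbb K[t]$-modules of any rank are free. It can also be deduced from the theory of hereditary categories [5, Proposition 4.4.15], as noted in [8], or from the rectification lemma [9, Lemma 3.4].

2. **Passage from $\mathbb Z$ to $\mathbb R$.** This uses [9, Lemma 3.2], which rests on the theorem that homotopy interleavings compose ([1, Section 4], [9, Proposition 2.3]). The proof of that theorem in [9] uses the projective model structure and pulls interleavings back along trivial fibrations.

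The second ingredient is needed because discretizing $X$ changes its weak equivalence class. The resulting chain from $X$ to $Y$ alternates between interleavings and zigzags, and must then be rectified.

### What is new

The contribution of this note is a proof that needs neither ingredient. It simplifies $X$ on a grid *without leaving the weak equivalence class of $X$*.

**Proposition.** *For every persistence complex $X$ and every $\varepsilon>0$, there is $X'\simeq X$ such that $X'(g)$ has zero differential for all $g\in\varepsilon\mathbb Z$.*

Both $X'$ and the zigzag are given by explicit formulas. The choices at different grid points are independent, so there is no induction. Once the Proposition is known, only strict interleavings have to be composed.

The tools are classical. The splitting of a complex of vector spaces and the path object, dual to the cylinder, are textbook constructions; see [10, §§1.4–1.5]. Comparison along a grid, as in Lemma 2 below, goes back to [3] and is used in [8, 9]. Pointwise transfer to cohomology was used in persistence by Ginot and Leray [4] to construct $A_\infty$-structures. The new step is the insertion construction of Lemma 1 and its use in proving the Proposition.

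Section 2 is the entire proof, and it invokes no result from the references.

## 2. The proof

Fix $\varepsilon>0$, and call the elements of $\varepsilon\mathbb Z$ *grid points*.

Let $X$ be a persistence complex. Suppose we are given a chain map $e_g\colon X(g)\to X(g)$ for each grid point $g$, with no compatibility required. Define $X\langle e\rangle$ by keeping the complexes $X(t)$ and applying $e_g$ whenever the parameter reaches $g$. That is, $X\langle e\rangle(t)=X(t)$ and
$$X\langle e\rangle_{t,s}=X_{t,g_m}\,e_{g_m}\,X_{g_m,g_{m-1}}\cdots X_{g_2,g_1}\,e_{g_1}\,X_{g_1,s},\tag{1}$$
where $g_1<\dots<g_m$ are the grid points in $(s,t]$. If there are none, the map is $X_{t,s}$. This defines a functor, because $(r,t]$ is the disjoint union of $(r,s]$ and $(s,t]$ for $r\le s\le t$.

**Lemma 1.** *If every $e_g$ is chain homotopic to the identity, then $X\langle e\rangle\simeq X$.*

*Proof.* Let $P$ be the path object of $X$:
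$$P(t)^k=X(t)^k\oplus X(t)^k\oplus X(t)^{k-1},\qquad D(a,b,c)=(\partial a,\ \partial b,\ a-b-\partial c),$$
with the structure maps of $X$ acting on each component. The projections $\pi_1,\pi_2\colon P\to X$ onto the first two components are surjective. Their kernels are acyclic, since a cocycle $(0,b,c)$ equals $D(0,-c,0)$ and a cocycle $(a,0,c)$ equals $D(c,0,0)$. So both projections are quasi-isomorphisms at each $t$.

Write $1-e_g=\partial h_g+h_g\partial$, and define $E_g\colon P(g)\to P(g)$ by
$$E_g(a,b,c)=(a,\ e_gb,\ c+h_gb).$$
This is a chain map, because
$$(DE_g-E_gD)(a,b,c)=(0,\ 0,\ b-e_gb-\partial h_gb-h_g\partial b)=0.$$
Moreover $\pi_1E_g=\pi_1$ and $\pi_2E_g=e_g\pi_2$. Applying these identities factor by factor in formula (1) for $P\langle E\rangle$ shows that the projections are natural transformations
$$X\xleftarrow{\ \pi_1\ }P\langle E\rangle\xrightarrow{\ \pi_2\ }X\langle e\rangle.$$
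Their components have not changed, so both are weak equivalences. ∎

*Proof of the Proposition.* At each grid point $g$, choose a decomposition of graded vector spaces
$$X(g)=B_g\oplus S_g\oplus L_g,\tag{2}$$
where $B_g=\operatorname{im}\partial$ and $B_g\oplus S_g=\ker\partial$. Then $S_g$ is a subcomplex with zero differential, its inclusion is a quasi-isomorphism, and $\partial\colon L_g\to B_g$ is bijective.

Let $e_g\colon X(g)\to X(g)$ be the projection onto $S_g$. It is a chain map, since $\partial e_g=0=e_g\partial$. Let $h_g$ be $(\partial|_{L_g})^{-1}$ on $B_g$ and zero on $S_g\oplus L_g$. Checking on each summand gives $1-e_g=\partial h_g+h_g\partial$. By Lemma 1, $X\simeq X\langle e\rangle$.

Now put
$$X'(t)=\begin{cases}S_t&\text{if }t\in\varepsilon\mathbb Z,\\ X(t)&\text{otherwise.}\end{cases}$$
If $g$ is a grid point and $s<g$, the last map applied in $X\langle e\rangle_{g,s}$ is $e_g$, so its image lies in $S_g$. Hence $X'$ is a subfunctor of $X\langle e\rangle$. The inclusion is a quasi-isomorphism at every $t$, so $X'\simeq X$. ∎

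**Lemma 2.** *If two functors $F,G$ on $\mathbb R$ have the same restriction to $\varepsilon\mathbb Z$, then $F\sim_\varepsilon G$.*

*Proof.* For $t\ge s+\varepsilon$, choose a grid point $g\in[s,t]$ and put
$$\varphi_{t,s}=G_{t,g}F_{g,s},\qquad \psi_{t,s}=F_{t,g}G_{g,s}.$$
These maps do not depend on $g$, because $F_{g',g}=G_{g',g}$ for grid points $g\le g'$.

The maps $\varphi_{s+\varepsilon,s}$ are natural in $s$: for $s\le t$, both composites in the naturality square equal $\varphi_{t+\varepsilon,s}$. The same holds for $\psi$. Finally, for a grid point $g\in[s,s+\varepsilon]$,
$$\psi_{s+2\varepsilon,s+\varepsilon}\,\varphi_{s+\varepsilon,s}=F_{s+2\varepsilon,g+\varepsilon}\,G_{g+\varepsilon,g}\,F_{g,s}=F_{s+2\varepsilon,s}.$$
The other identity follows by symmetry. ∎

*Proof of the Theorem.* For each $k$, the functors
$$\mathsf{Ch}^{\mathbb R}\longrightarrow\operatorname{Ho}(\mathsf{Ch}^{\mathbb R})\longrightarrow\operatorname{Ho}(\mathsf{Ch})^{\mathbb R}\xrightarrow{\ H^k\ }\mathsf{Vect}_{\mathbb K}^{\mathbb R}$$
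commute with shifts and preserve the maps $\eta_\delta$, so they preserve interleavings. The first also turns weak equivalences into isomorphisms. Therefore
$$d_{\rm CohI}\le d_{\rm HC}\le d_{\rm IHC}\le d_{\rm HI}.$$

It remains to prove $d_{\rm HI}(X,Y)\le d_{\rm CohI}(X,Y)$, and we may assume the right side is finite. Let $\delta>d_{\rm CohI}(X,Y)$ and $\varepsilon>0$. Then $H^kX\sim_\delta H^kY$ for every $k$. Since $HX$ and $HY$ have zero differential, these interleavings together give $HX\sim_\delta HY$.

Take $X'\simeq X$ and $Y'\simeq Y$ as in the Proposition. On $\varepsilon\mathbb Z$ their differentials vanish, so there $X'$ coincides with $HX'$ and $Y'$ coincides with $HY'$, structure maps included. By Lemma 2,
$$X'\ \sim_\varepsilon\ HX'\cong HX\ \sim_\delta\ HY\cong HY'\ \sim_\varepsilon\ Y'.$$
Thus $X'\sim_{\delta+2\varepsilon}Y'$, and $d_{\rm HI}(X,Y)\le\delta+2\varepsilon$. Let $\varepsilon\to0$ and $\delta\to d_{\rm CohI}(X,Y)$. ∎

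## 3. Consequences

Nothing in this section is needed for the Theorem.

**The related statements in [8].** The last paragraph of the proof applies to any $\delta\ge0$ with $HX\sim_\delta HY$. It shows that for every $\delta'>\delta$ there are $X'\simeq X$ and $Y'\simeq Y$ with $X'\sim_{\delta'}Y'$. This is [8, Proposition 3.5]. One cannot take $\delta'=\delta$ in general [8, Theorem 3.12].

Two inputs of the earlier proof now become corollaries. First, $d_{\rm HI}$ satisfies the triangle inequality on persistence complexes, because $d_{\rm CohI}$ does. Second, given $M\colon(\mathbb Z,\le)\to\mathsf{Ch}$, apply the Proposition to $X(t)=M(\lfloor t\rfloor)$ with $\varepsilon=1$. Restricting the zigzag to $\mathbb Z$ gives the formality statement
$$M\simeq X'|_{\mathbb Z}=HX'|_{\mathbb Z}\cong HM.$$

The version for dg $\mathbb K[u]$-modules, with $\deg u=2$, also follows. To such a module $M$, the paper [8] assigns the persistence complex $\alpha M$ with $(\alpha M)(t)^k=M^{k+2\lfloor t\rfloor}$, whose structure maps are powers of $u$. Then $H^{k+2}(\alpha M)$ is the shift of $H^k(\alpha M)$ by $1$. Shifting both arguments does not change $d_{\rm I}$, so the Theorem gives
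$$d_{\rm HI}(\alpha M,\alpha N)=\max_{k=0,1}d_{\rm I}(H^k\alpha M,H^k\alpha N).$$
This is [8, Theorem 4.7].

**Other coefficient rings.** The field was used only to choose the complements in (2). The existence of complements is exactly what the Theorem requires.

**Corollary.** *Let $R$ be a ring, and define the four distances for persistence complexes of left $R$-modules as above. They agree on all pairs if and only if $R$ is semisimple.*

*Proof.* If $R$ is semisimple, every submodule of an $R$-module has a complement, and Section 2 applies verbatim.

Otherwise, choose a submodule $A\subset B$ that is not a direct summand. Let $C$ be the complex $A\hookrightarrow B$ in degrees $0$ and $1$, and regard $A$ as a complex in degree $0$. Let $p\colon C\to A$ be the chain map that is the identity in degree $0$. Then $p$ induces zero on cohomology. However, $p$ is nonzero in the derived category of $R$, because up to sign it represents the class of the nonsplit extension in $\operatorname{Ext}^1_R(B/A,A)$.

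Let $X(t)=C$ for $t<0$ and $X(t)=A$ for $t\ge0$. Take $X_{t,s}=p$ when $s<0\le t$, and the identity otherwise. Define $Y$ in the same way with $0$ in place of $p$. Then $HX=HY$, so $d_{\rm CohI}(X,Y)=0$. A $\delta$-interleaving of $X$ and $Y$ as diagrams in the derived category would factor $p=X_{\delta,-\delta-1}$ through $Y_{0,-1}=0$. This is impossible, so $d_{\rm HC}(X,Y)=\infty$. ∎
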